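\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator{\score}{score}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\err}{\mathrm{err}}

\title{Sample and Extend: $1.387$-Approximate Correlation Clustering\\ for Dynamic, Parallel, and Local Computation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation clustering asks for a partition of a graph that minimizes the number of edges between clusters plus the number of non-edges inside them. The \textsc{Pruned Pivot} algorithm of Dalirrooyfard, Makarychev, and Mitrovi\'c achieves ratio $3+\eps$ with constant update time, in constantly many parallel (MPC) rounds, and with $O(\Delta)$ probes in the local computation (LCA) model. We lower the ratio to $1.387$ in all three models, matching the best known polynomial-time guarantee. The dynamic guarantee holds in expectation against an adaptive adversary. Our tool is a local reduction to bounded-degree graphs that loses only $\eps$ in the ratio. It shows that any ratio attainable with $f(\Delta)$ probes, for any function $f$, is attainable up to $\eps$ with $O(\Delta)$ probes. We also prove that $\Omega(\Delta)$ probes are necessary, and that $o(\sqrt n)$ probes cannot give a ratio below $4/3$.
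\end{abstract}

\section{Introduction}
We consider Correlation Clustering \cite{BBC}, a basic model for grouping objects from pairwise judgments of similarity. The input is a graph whose edges mark the similar pairs. A clustering pays one unit for every edge it cuts and for every non-edge it places inside a cluster.

The \textsc{Pivot} algorithm of Ailon, Charikar, and Newman \cite{ACN} is a linear-time $3$-approximation. The best ratios come from the cluster LP of Cao et al.~\cite{Cao24}, who obtained $1.485+\eps$. Garc\'ia-Soriano and Schohn \cite{GS} recently improved this to $1.3865+\eps$ with a new rounding.

For massive and changing graphs, Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM}, building on \cite{BCMT}, designed \textsc{Pruned Pivot}. It finds the cluster of a node by exploring $O(1/\eps)$ nodes. This gives a $(3+\eps)$-approximation with $O(1/\eps)$ expected update time against an oblivious adversary, in $O(\log(1/\eps))$ MPC rounds, and with $O(\Delta/\eps)$ LCA probes, where $\Delta$ is the maximum degree. Later work improved the ratio in the first two models \cite{Beyond,Cao25,Cao26}. To our knowledge, no LCA with $O(\Delta)$ probes and ratio below $3$ was known.

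\subsection{Our Contributions}
We give an algorithm, \textsc{Sample-and-Extend}, that also explores only constantly many adjacency lists per node, and has expected ratio $1.3865+\eps$.

\begin{theorem}[Fully dynamic correlation clustering]\label{thm:dyn}
For every $\eps,\gamma>0$, a clustering can be maintained under edge insertions and deletions, against an adaptive adversary, with either of the following guarantees. Here $\cost_i$ and $\opt_i$ are its cost and the optimum after any fixed number $i$ of updates.
\begin{enumerate}
\item[(a)] The expected amortized update time is $O_\eps(1)$, and $\E\cost_i\le(1.3865+\eps)\,\E\,\opt_i$. Moreover, $\cost_i=O(\opt_i)$ always.
\item[(b)] The worst-case update time is $O_{\eps,\gamma}(1)$, and $\cost_i\le(1.3865+\eps)\opt_i$ with probability at least $1-\gamma$.
\end{enumerate}
\end{theorem}
Cao et al.~\cite{Cao26} proved (b) with ratio $1.485$. They obtain a guarantee in expectation only assuming a deterministic linear-time constant-factor algorithm, which is not known. The best previous ratio in expectation was $3+\eps$ for constant update time \cite{DMM} and $2.997$ for polylogarithmic update time \cite{Beyond}, both against an oblivious adversary.

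\begin{theorem}[Correlation clustering in MPC]\label{thm:mpc}
For every $\eps>0$, an expected $(1.3865+\eps)$-approximation can be computed in $O_\eps(1)$ MPC rounds, with sublinear memory per machine and $O_\eps(n+m)$ total memory.
\end{theorem}
The previous constant-round ratio was $1.485+\eps$ \cite{Cao25}.

\begin{theorem}[Correlation clustering in LCA]\label{thm:lca}
For every $\eps>0$, there is an LCA with expected ratio $1.3865+\eps$ that makes $O_\eps(\Delta)$ probes in the worst case.
\end{theorem}

The constant $1.3865$ enters only through a subroutine for bounded-degree graphs. Any better subroutine can replace it, so our reduction attains the optimal ratio up to $\eps$, whatever that ratio is.

\begin{theorem}[Bounded degree is the hardest case]\label{thm:transfer}
Suppose that for every $D$ there is an expected $\alpha$-approximation for graphs of maximum degree $D$. If it is an LCA whose number of probes depends only on $D$, then Theorem~\ref{thm:lca} holds with ratio $\alpha+\eps$. If it runs in expected time $O_D(n)$, then Theorem~\ref{thm:dyn}(a) holds with ratio $\alpha+\eps$.
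\end{theorem}

\begin{theorem}[Lower bounds for LCA]\label{thm:lower}
(a) An LCA with any finite expected ratio makes more than $(\Delta-1)/4$ probes on some graph of maximum degree $\Delta$. (b) For every $\eps>0$ there is a $\Delta$ such that no LCA with $o(\sqrt n)$ probes has expected ratio $4/3-\eps$ on graphs of maximum degree $\Delta$.
\end{theorem}

Thus the probe complexity in Theorem~\ref{thm:lca} is optimal up to a constant, and its ratio is within $4\%$ of optimal. We do not determine where in $[4/3,\,1.3865]$ the optimal ratio lies. Our hidden constants are very large, so the algorithm is not a practical replacement for \textsc{Pruned Pivot}.

\subsection{Comparison to prior work}
We use the rounding of \cite{GS}, whose analysis is computer-verified, as a black box. Substituting it into \cite{Cao25,Cao26} may well give the ratios in Theorems~\ref{thm:dyn}(b) and~\ref{thm:mpc} too. Our main contributions are the reduction, the LCA, the dynamic guarantee in expectation, and the lower bounds.

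The reduction first sets aside near-cliques. This follows the preclustering of \cite{CLMNP,CLLN}, and linearizing the cost around a near-clique also appears in \cite{GS}. Here the near-cliques are found with $O(1)$ samples per node, and the resulting mistakes are charged to the optimum.

We then solve the problem on a sample of the nodes and extend the solution. Greedy extension from a sample goes back to \cite{GGR,MS} for dense graphs, and subsampling of sparser graphs is studied in \cite{BHHS,BDV}. We need a sample of constant degree, arbitrarily many clusters, and a local extension of an \emph{arbitrary} solution of the sample.

On bounded-degree graphs we use known ideas: local LP solving \cite{KMW} and truncated random greedy processes \cite{NO,BCMT,DMM}. Periodic rebuilding from the list of violated pairs is due to \cite{Cao26}, and we add a Las Vegas certificate to it. The $4/3$ bound combines the line-graph integrality gap of \cite{Cao24} with the indistinguishability argument of \cite{GR}.

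\section{Preliminaries}
The input $G=(V,E)$ has $n$ nodes and $m$ edges. The neighborhood $N(v)$ includes $v$. We write $d(v)=|N(v)|$, $\vol(W)=\sum_{v\in W}d(v)$, and $\oplus$ for symmetric difference. A pair is \emph{violated} if the clustering pays for it.

\textbf{The MPC model.} Machines with memory $n^{\Omega(1)}$, for an arbitrarily small fixed exponent, communicate in synchronous rounds. Sorting and prefix sums take $O(1)$ rounds \cite{GSZ}.

\textbf{The LCA model.} A query names a node and must be answered with the name of its cluster. Queries share a random tape and no other state. A probe reads one entry of an adjacency list.

\textbf{A lower bound on the optimum.} If a cluster $C$ of an optimal clustering is split in two, at least half of the pairs across the split are edges. In particular,
\begin{equation}\label{eq:half}
|N(v)\cap C|>|C|/2\qquad\text{for all }v\in C.
\end{equation}
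So $|C|<2d(v)$, and $G[C]$ has diameter at most $2$. Define
\[
\dist(u,v)=\frac{|N(u)\oplus N(v)|}{|N(u)\cup N(v)|},\qquad \lambda=\sum_{v\in V}\sum_{u\in N(v)}\dist(u,v).
\]
\begin{lemma}\label{lem:lambda}
$\lambda\le10\,\opt$.
\end{lemma}
\begin{proof}
Let $\xi(v)$ count the violated pairs at $v$ in an optimal clustering. Cut edges contribute at most $2\opt$. For $u,v$ in a cluster $C$, (\ref{eq:half}) gives $\dist(u,v)\le2(\xi(u)+\xi(v))/|C|$. These terms sum to at most $4\sum_v\xi(v)=8\opt$.
\end{proof}

\textbf{Fees.} In an instance with \emph{fees} $g_v\ge0$, a solution is a \emph{labeling} $y$ that gives each node a label or the symbol $\bot$. Nodes with the same label form a cluster, and $\bot$-nodes are singletons. The cost is the number of violated pairs plus $\sum_{y(v)\ne\bot}g_v$. A labeling is \emph{tidy} if its clusters satisfy (\ref{eq:half}). Giving $\bot$ to a node that fails (\ref{eq:half}) lowers the cost, so optimal labelings are tidy.

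\textbf{The cluster LP.} A feasible solution has $z_S\ge0$ for $S\subseteq V$ and $\sum_{S\ni v}z_S=1$ for all $v$. With $z_{uv}=\sum_{S\ni u,v}z_S$, its value is $\obj(z)=\sum_{uv\in E}(1-z_{uv})+\sum_{uv\notin E}z_{uv}$.

\emph{Cluster rounding} gives each $S$ an exponential clock of rate $z_S$, and assigns each node to the first set containing it that rings. \emph{Pivot rounding} repeatedly picks a uniform unclustered node $u$ and draws $S\ni u$ with probability $z_S$. Every other unclustered $v$ then joins $u$ independently. The joining probability is a fixed function of $z_{uv}$, $\one[uv\in E]$, and $\one[v\in S]$.

\begin{theorem}[\cite{GS}, Theorem 1.3 and its proof]\label{thm:gs}
For an explicit joining function, a fixed convex combination of the expected costs of the two roundings is at most $1.3865\obj(z)$, for every graph and every feasible $z$.
\end{theorem}
Applied to two non-adjacent nodes, the theorem shows that a non-neighbor with $z_{uv}=0$ never joins the pivot.

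\section{Sample and Extend}\label{sec:alg}
The algorithm uses a \emph{base algorithm with ratio $\alpha$}. Given $D$, $\eta>0$, and a graph of maximum degree at most $D$, a base algorithm returns a clustering of expected cost at most $\alpha\opt+\eta|E|$. We assume $\alpha\le2$, since Lemma~\ref{lem:base} below provides such an algorithm. The parameters are constants $\delta\le1/100$, $k$, and $s$, together with
\[
T=\lceil se^s\rceil,\qquad \kappa=T^{13},\qquad \beta=T^2/\kappa .
\]

\paragraph{Cores and fees.}
A \emph{template} is a pair $(K,R)$ with $\emptyset\ne K\subseteq R$ and $|N(v)\oplus R|\le\delta|R|$ for all $v\in K$. We call $K$ its \emph{core}. The template is \emph{sound} if $|R\setminus K|\le\delta^2|R|$.

Given templates with disjoint cores, let $W$ be the set of nodes in no core. The \emph{gain} of $v\in W$ at $(K,R)$ is $2|N(v)\cap R|-|R|$. Each $v\in W$ inspects some templates. Its fee $g_v$ is the largest gain it sees, or $0$ if no gain is positive. Thus $g_v\le d(v)$.

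We will compute a labeling of $G[W]$ with these fees. The output clustering consists of the clusters of this labeling and the cores, where every $\bot$-node with a positive fee joins the core at which its fee is attained (ties broken in a fixed way).

\medskip\noindent\textbf{Algorithm 1} (\textsc{Find-Cores}).
\begin{enumerate}
\item Order $V$ at random, and let $h(v)$ be the first node of $N(v)$.
\item For each $x$ with $h(x)=x$, let $K_x=\{v:h(v)=x,\ \dist(v,x)\le\delta/2\}$. Draw $k$ independent uniform nodes of $N(x)$. If all lie in $K_x$, create the template $(K_x,N(x))$.
\item Each $v\in W$ draws $k^2$ independent uniform nodes of $N(v)$, and inspects the templates whose cores contain one of them.
\end{enumerate}
These are templates, because $\dist(v,x)\le\delta/2$ implies $|N(v)\oplus N(x)|\le2\dist(v,x)d(x)\le\delta d(x)$.

\paragraph{Bands.}
Draw $\theta\in[0,1)$ uniformly, and put $v\in W$ in band $\lfloor\theta+(\ln d(v))/s\rfloor$. Degrees always refer to $G$. With $\Delta_j=e^{s(j+1-\theta)}$, the nodes of band $j$ satisfy $d(v)<\Delta_j\le e^sd(v)$. Each band is labeled separately, as follows. Let $\sigma(v,u)=1$ if $u\in N(v)$, and $\sigma(v,u)=-1$ otherwise.

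\medskip\noindent\textbf{Algorithm 2} (\textsc{Label-Band}, for the node set $B$ of band $j$).
\begin{enumerate}
\item Sample each node of $G$ independently with probability $p=\min(1,\kappa/\Delta_j)$. A node $v\in B$ is \emph{heavy} if $N(v)$ contains more than $2\kappa$ sampled nodes. Let $U$ be the sampled part of $B$. Let $H$ be the graph induced by the non-heavy nodes of $U$, with fees $pg_u$.
\item Attach to each $u\in H$ a clique of $\lfloor pg_u\rfloor$ new nodes, all adjacent to $u$. Run the base algorithm on the resulting graph $H^+$, with $D=3\kappa$ and $\eta=\kappa^{-3}$.
\item Restrict the clustering to $H$ and split it into connected components. Give $\bot$ to singletons and to components with more than $4\kappa$ nodes. Then repeatedly give $\bot$ to the smallest node that fails (\ref{eq:half}). Label each cluster by its smallest node, and call this labeling $y_0$. If $p=1$, return $y_0$.
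\item For $t=1,\dots,T$, put each node of $B$ in $M_t$ independently with probability $\beta$, and define
\begin{align*}
w_{t-1}(u,a)&=\Big(1-\frac{t-1}T\Big)\one[y_0(u)=a]+\frac1T\sum_{r=1}^{t-1}\one[y_r(u)=a]&&(u\in H),\\
\score_t(v,a)&=\frac1\beta\sum_{u\in M_t\cap H}\sigma(v,u)\,w_{t-1}(u,a)&&(v\in B,\ a\ne\bot).
\end{align*}
Set $\score_t(v,\bot)=pg_v$. Let $y_t(v)$ maximize the score, with ties going to $\bot$ and then to the smallest label.
\item Each $v\in B$ draws $t(v)\in\{1,\dots,T\}$ uniformly and sets $y(v)=y_{t(v)}(v)$. Return $y$ with the heavy nodes reset to $\bot$.
\end{enumerate}

\section{Approximation Analysis}
\begin{theorem}\label{thm:approx}
Given a base algorithm with ratio $\alpha$ and $\eps>0$, the parameters can be chosen so that \textsc{Sample-and-Extend} has expected cost at most $(\alpha+\eps)\opt$.
\end{theorem}

The proof combines three lemmas. Let $\opt_W$ be the optimal cost of $G[W]$ with its fees.

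\begin{lemma}\label{lem:additive}
For any $W$ and any integer fees $0\le g_v\le d(v)$, the labeling computed on the bands has expected cost at most $\alpha\opt_W+O(\vol(W)/s)$.
\end{lemma}

For a template $(K,R)$, let $P_K$ be the set of nodes whose positive fee is attained there. Let $\hat g_v$ be the largest gain of $v$ at a sound template, or $0$ if none is positive. Define
\[
\Lambda=\sum_{(K,R)}\Big(\sum_{v\in K}|N(v)\oplus R|+\delta|R||R\setminus K|\Big),\qquad
\Upsilon=\sum_{(K,R)\text{ unsound}}(|R|+|P_K|)^2,
\]
and $\miss=\sum_{v\in W}\max(0,\hat g_v-g_v)$.

\begin{lemma}\label{lem:lift}
For any templates with disjoint cores and any choice of inspected templates, the output has expected cost at most $\alpha\opt+O(\vol(W)/s+\delta\Lambda+\Upsilon+\miss)$.
\end{lemma}

\begin{lemma}\label{lem:cores}
If $k$ is large enough in terms of $\delta$, then \textsc{Find-Cores} satisfies $\E\Lambda\le4\lambda$, $\E\vol(W)\le6k\lambda/\delta$, and $\E[\Upsilon+\miss]=O(\delta\lambda)$.
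\end{lemma}

Take $s=k/\delta^2$. By Lemmas~\ref{lem:lift} and~\ref{lem:cores}, the expected cost is at most $\alpha\opt+O(\delta\lambda)$. Theorem~\ref{thm:approx} now follows from Lemma~\ref{lem:lambda}. Finally, we need a base algorithm.

\begin{lemma}\label{lem:base}
There is a base algorithm with ratio $1.3865$ in which the cluster of a node depends only on one shared coin and on the graph and random bits within distance $O_{D,\eta}(1)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:additive}}
The main step is to show that, for a band $B$ with optimal cost $\opt_B$,
\begin{equation}\label{eq:band}
\E[\text{cost of \textsc{Label-Band}}]\le\alpha\opt_B+O(\Delta_j|B|/T).
\end{equation}
For $Y\subseteq B$, let $\cost_Y(y)$ be the number of violated pairs inside $Y$ plus $\sum_{v\in Y,\,y(v)\neq\bot}pg_v$.

\subsubsection{Solving the sample}
A labeling of $H$ yields a clustering of $H^+$ of no greater cost: put each $\bot$-node with its clique, and leave the other cliques on their own. Conversely, suppose a clustering of $H^+$ puts $u$ with another node $u'$ of $H$. Each node of the clique of $u$ is then separated from $u$ or placed with its non-neighbor $u'$. So the clustering pays the rounded-down fee of $u$.

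Step 3 never increases the cost, since fewer than half of the pairs in a cluster with more than $4\kappa$ nodes are edges. The graph $H^+$ has at most $3\kappa^2|U|$ edges. Restricting an optimal labeling of $B$ to $H$ has expected cost at most $p^2\opt_B$. Hence
\begin{equation}\label{eq:sample}
\E\cost_H(y_0)\le\alpha p^2\opt_B+3p|B|/\kappa+p|B|,
\end{equation}
where the last term comes from rounding the fees. If $p=1$, there is no rounding and no heavy node, and (\ref{eq:band}) follows. From now on $p=\kappa/\Delta_j<1$, and $y$ is the labeling before heavy nodes are reset.

\subsubsection{The extension is good on the sample}
\begin{claim}\label{cl:count}
Let $Y\subseteq B$ and $a\ne\bot$. The number of $v\in Y$ with $y_t(v)=a$ is at most $2\max_u|N(u)\cap Y|$, where $u$ ranges over the nodes of $M_t\cap H$ with $w_{t-1}(u,a)>0$.
\end{claim}
\begin{proof}
If $y_t(v)=a$, then $\score_t(v,a)>0$. So $N(v)$ holds more than half of the weight $w_{t-1}(\cdot,a)$ of $M_t\cap H$. Sum this inequality over all such $v$.
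\end{proof}

Fix the sample and $y_0$. For a fractional labeling $w$ of $H$, let
\[
\Psi(w)=\frac12\sum_{a\ne\bot}\sum_{u,v\in H}\sigma(u,v)w(u,a)w(v,a)+\sum_{u\in H}pg_u\,w(u,\bot).
\]
If the nodes draw their labels independently from $w$, the expected cost is $|E(H)|+\sum_upg_u-\Psi(w)$, plus a diagonal term in $[0,|U|/2]$. Now $w_0$ is the labeling $y_0$, and $y$ is drawn on $H$ from $w_T$, which is defined by the formula in Step 4. So it suffices to bound the decrease of $\Psi$.

Consider round $t$, conditioned on the earlier rounds. For $a\neq\bot$, let $n_a$ and $n^0_a$ count the nodes of $H$ labeled $a$ by $y_t$ and by $y_0$. Both are at most $4\kappa$, by Claim~\ref{cl:count} and tidiness. Let $\nabla(v,a)$ be the partial derivatives of $\Psi$ at $w_{t-1}$. The step $w_t-w_{t-1}$ is $1/T$ times the difference of the indicators of $y_t$ and $y_0$. Therefore
\[
\Psi(w_t)-\Psi(w_{t-1})\ge\frac1T\sum_{v\in H}\big(\nabla(v,y_t(v))-\nabla(v,y_0(v))\big)-\frac1{2T^2}\sum_a(n_a+n_a^0)^2 .
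\]
The last term is at most $8\kappa|U|/T^2$.

The score is an unbiased estimate of $\nabla$, and $\score_t(v,y_t(v))\ge\score_t(v,y_0(v))$. So the expectation of the sum over $v$ is at least $-\E\sum_v(\score_t-\nabla)(v,y_t(v))$. The error $\score_t-\nabla$ vanishes at $\bot$. At a label $a$ it equals $2e(v,a)-e(a)$, where
\[
e(v,a)=\sum_{u\in N(v)\cap H}\big(\one[u\in M_t]/\beta-1\big)w_{t-1}(u,a),
\]
and $e(a)$ is the same sum over all $u\in H$. We have $\sum_a\E e(v,a)^2\le2\kappa/\beta$ and $\sum_a\E e(a)^2\le|U|/\beta$. Also $\sum_an_a^2\le4\kappa|U|$. By Cauchy--Schwarz,
\[
\E\max_a|e(v,a)|\le\sqrt2\,\kappa/T,\qquad \E\sum_an_a|e(a)|\le2\kappa|U|/T .
\]
Summing over the $T$ rounds gives $\E\cost_H(y)\le\cost_H(y_0)+O(\kappa|U|/T)$.

We now add back the heavy nodes of $U$. By Claim~\ref{cl:count}, a label is used at most $4\kappa T$ times in $U$. So a heavy $u\in U$ adds at most $|N(u)\cap U|+4\kappa T+\kappa$. Whether or not we condition on $u\in U$, the number of sampled nodes in $N(u)$ has mean at most $\kappa+1$ and variance at most $\kappa$. Hence $u$ is heavy with probability $O(1/\kappa)$. By Cauchy--Schwarz, the expected addition is $O(\sqrt\kappa+T)$ per sampled node. Together with (\ref{eq:sample}),
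\begin{equation}\label{eq:onU}
\E\cost_U(y)\le\alpha p^2\opt_B+O(\kappa/T)\,p|B|.
\end{equation}

\subsubsection{The extension does not overfit}
Let $U'$ be a second sample of $B$ with rate $p$, independent of everything else. Then $\E\cost_{U'}(y)$ is $p^2$ times the expected cost of $y$ on $B$. Let $b_v$ and $b'_v$ be the indicators of $U$ and $U'$, and put $c_v=b_v+b'_v$. Since $2(b'_ub'_v-b_ub_v)=(b'_u-b_u)c_v+(b'_v-b_v)c_u$, every labeling $y$ satisfies
\[
\cost_{U'}(y)-\cost_U(y)=\sum_v(b'_v-b_v)\varphi_y(v),\qquad
\varphi_y(v)=pg_v\one[y(v)\ne\bot]+\frac12\sum_{u:\,uv\text{ violated}}c_u .
\]
Condition on all $c_v$, $M_t$, and $t(v)$. The nonzero differences $b'_v-b_v$ are then independent uniform signs. Put $Z=U\cup U'$, $M=\bigcup_tM_t$, and $d_Z(v)=|N(v)\cap Z|$.

A \emph{record} assigns to each $u\in Z\cap M$ one of the following: ``not in $H$'', $\bot$, or a node within distance $2$ of $u$ in $G[Z]$. We read it as describing $H$ and $y_0$ on $M$. Through Steps 4 and 5, a record determines $y_1,\dots,y_T$ and $y$ on all of $B$. The set $\mathcal F$ of records is fixed by the conditioning. It contains the true record, because $y_0$ is tidy.

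Fix any record. Let $Z_a$ be the set of nodes of $Z$ that $y$ labels $a$, and put $Z_\bot=\emptyset$. Then $\varphi_y(v)\le\kappa+d_Z(v)+|Z_{y(v)}|$. Claim~\ref{cl:count} holds for every record. So a nonempty $Z_a$ has size at most $2Td_Z(u)$ for some $u\in Z\cap M$ that carries $a$ in one of $y_0,\dots,y_T$. Each $u$ carries at most $T+1$ labels. Thus, for all records simultaneously,
\[
\sum_{v\in Z}\varphi_y(v)^2\le\Phi:=3\sum_{v\in Z}\big(\kappa^2+d_Z(v)^2\big)+24T^3(T+1)\sum_{u\in Z\cap M}d_Z(u)^3 .
\]
The standard bound on the maximum of finitely many Rademacher sums (Massart's lemma) shows that the conditional expectation of $\cost_{U'}(y)-\cost_U(y)$ is at most $\sqrt{2\Phi\ln|\mathcal F|}$.

A node lies in $Z\cap M$ with probability at most $2pT^3/\kappa$. Given $u\in Z$, we have $\E d_Z(u)^3=O(\kappa^3)$, and the ball of radius $2$ around $u$ in $G[Z]$ has expected size $O(\kappa^2)$. Hence $\E\Phi=O(T^7\kappa^2)\,p|B|$. By Jensen's inequality, $\E\ln|\mathcal F|=O(T^3\kappa^{-1}\ln\kappa)\,p|B|$. By Cauchy--Schwarz,
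\[
\E[\cost_{U'}(y)-\cost_U(y)]\le O\big(T^5\sqrt{\kappa\ln\kappa}\big)\,p|B|\le O(\kappa/T)\,p|B| .
\]
Add (\ref{eq:onU}) and divide by $p^2$. Resetting the heavy nodes costs a further $O(\Delta_j|B|/\kappa)$ in expectation. This proves (\ref{eq:band}).

\subsubsection{Combining the bands}
The error terms in (\ref{eq:band}) sum to $O(e^s\vol(W)/T)=O(\vol(W)/s)$. Fix an optimal labeling of $G[W]$. The number of edges between bands plus $\sum_B\opt_B$ is at most $\opt_W$ plus the number of pairs that share a cluster but not a band. Two nodes $u,v$ of a cluster $C$ have degrees above $|C|/2$, so they fall in different bands with probability at most
\[
\frac{|\ln d(u)-\ln d(v)|}s\le\frac1s\Big(\ln\frac{2d(u)}{|C|}+\ln\frac{2d(v)}{|C|}\Big)\le\frac{2(d(u)+d(v))}{s|C|}.
\]
These probabilities sum to at most $2\vol(W)/s$. The lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:lift}}
For a sound template let $X_K=\{v\in W:|N(v)\cap R|>|R|/3\}$, and for an unsound one let $X_K=P_K$. In both cases $P_K\subseteq X_K$. Put
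\[
\err=\sum_{(K,R)}|X_K|\,(|X_K|+|R\setminus K|).
\]
Consider a sound template, and let $e_K=\sum_{v\in K}|N(v)\oplus R|\le\delta|R|^2$. Each node of $X_K\setminus R$ has at least $|R|/4$ neighbors in $K$. So $|X_K\setminus R|\le4e_K/|R|$, and hence $|X_K\setminus R|^2\le16\delta e_K$. Also $X_K\cap R\subseteq R\setminus K$ and $|R\setminus K|^2\le\delta^2|R||R\setminus K|$. Therefore $\err=O(\delta\Lambda+\Upsilon)$.

Call a clustering \emph{regular} if each core $K$ lies in a cluster $K\cup J_K$ with $J_K\subseteq X_K$.

\begin{claim}\label{cl:regular}
Some regular clustering has cost at most $\opt+2\Upsilon$, and has $J_K=\emptyset$ for all unsound templates.
\end{claim}
\begin{proof}
Take an optimal clustering, and let $C(v)$ be the cluster of $v$. Let $K$ be the core of a sound template. Every $v\in K$ has $|N(v)\oplus K|\le2\delta|K|$. Making $K$ a cluster of its own changes the cost by at most $\sum_{v\in K}(|N(v)\oplus K|-|K\setminus C(v)|/2)$. This must be nonnegative, so some cluster $C$ has $|K\setminus C|\le4\delta|K|$.

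At least half of the pairs between $C\cap K$ and $C\setminus K$ are edges, so $|C\setminus K|\le4\delta|K|$. A node of $K\setminus C$ would be in at least $(1-6\delta)|K|$ violated pairs, and in at most $10\delta|K|$ after moving to $C$. Hence $K\subseteq C$.

Since $K$ is a majority of $C$, no other sound core meets $C$. By (\ref{eq:half}), each $v\in C\setminus K$ has more than $(|K|-|C\setminus K|)/2>|R|/3$ neighbors in $K$. Finally, make every unsound core a cluster of its own. Each such step costs at most $2|R|^2$.
\end{proof}

A regular clustering corresponds to a labeling $y$ of $G[W]$ that gives $\bot$ to the nodes of all $J_K$. Let $A$ be the number of violated pairs that meet a core when all $J_K$ are empty. When $v$ joins $K$, it saves $2|N(v)\cap K|-|K|$, which is within $|R\setminus K|$ of its gain. The only other pairs affected lie inside the sets $J_K$. So, up to $\pm\err$, the cost of the clustering is
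\[
A+\#\{\text{pairs in $W$ violated by }y\}-\sum_K\sum_{v\in J_K}(\text{gain of $v$ at }(K,R)).
\]
Let $A'=A-\sum_{v\in W}g_v$. The output is regular, so its cost is at most $A'+\cost(y)+\err$. Applying the same formula to the clustering of Claim~\ref{cl:regular} gives
\[
A'+\opt_W\le\opt+2\Upsilon+\err+\miss .
\]
Moreover $A'\ge-\err$, because $g_v\le|N(v)\cap K|+|R\setminus K|$ for $v\in P_K$, and $A$ counts all edges between $W$ and the cores. By Lemma~\ref{lem:additive}, the expected cost is at most $\alpha(A'+\opt_W+\err)+O(\vol(W)/s)$. \qed

\subsection{Proof of Lemma~\ref{lem:cores}}
For $x\in N(u)\cap N(v)$, we have $\Pr[h(v)=x]=1/d(v)$ and
\begin{equation}\label{eq:minhash}
\Pr[h(u)\ne x\mid h(v)=x]=\frac{|N(u)\setminus N(v)|}{|N(u)\cup N(v)|}\le\dist(u,v).
\end{equation}
Hence $\Pr[u\notin K_x\mid h(x)=x]\le2\dist(u,x)/\delta$ for $u\in N(x)$. So the quantity
\[
Q=\sum_{x:\,h(x)=x}d(x)\,|N(x)\setminus K_x|
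\]
has $\E Q\le2\lambda/\delta$. For $v\in K_x$ we have $|N(v)\oplus N(x)|\le2\dist(v,x)d(x)$. Thus $\E\Lambda\le2\lambda+\delta\,\E Q\le4\lambda$.

\emph{Volume.} Let $v\in W$ and $x=h(v)$. One possibility is that $h(x)\neq x$ or $\dist(v,x)>\delta/2$. By (\ref{eq:minhash}), such nodes have expected volume at most $2\lambda/\delta$. Otherwise $v\in K_x$ and $x$ failed its test. Given the order, the test fails with probability at most $k|N(x)\setminus K_x|/d(x)$, and $\vol(K_x)\le2d(x)^2$. These nodes have expected volume at most $2k\,\E Q\le4k\lambda/\delta$.

\emph{Missed gains.} Let $\hat g_v>0$ be attained at $(K,R)$. Then $|N(v)\cap K|\ge|R|/3$ and $\hat g_v\le|R|$. So $v$ contributes at most $|R|\exp(-k^2|R|/(3d(v)))\le3d(v)/k^2$ in expectation. Hence $\E\,\miss=O(\lambda/(k\delta))$.

\emph{Unsound templates.} Fix the order and an $x$ with $h(x)=x$ and $|N(x)\setminus K_x|>\delta^2d(x)$. It passes its test with probability at most $(1-\delta^2)^k$. Let every node make its $k^2$ draws in advance. A node of $P_{K_x}$ has degree above $d(x)/2$ and has drawn a node of $K_x$. The number of nodes with these two properties is a sum of independent indicators, independent of the test. Its mean is at most $2k^2\vol(K_x)/d(x)\le4k^2d(x)$, so its second moment is $O(k^4d(x)^2)$. Since $d(x)^2\le\delta^{-2}d(x)|N(x)\setminus K_x|$,
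\[
\E\Upsilon=O\big(k^4\delta^{-2}(1-\delta^2)^k\big)\,\E Q .
\]
For large $k$, both $\E\,\miss$ and $\E\Upsilon$ are $O(\delta\lambda)$. \qed

\subsection{Proof of Lemma~\ref{lem:base}}
Isolated nodes stay singletons, so assume $n\le2|E|$. Consider only the sets $S$ with $|S|\ge2$ that satisfy (\ref{eq:half}). Let $\val(S)\ge0$ be the number of edges minus the number of non-edges in $S$. Some $L=L(D)$ bounds both $\val(S)$ and the number of these sets containing a node. Let $z\ge0$ have \emph{loads} $\ell_v=\sum_{S\ni v}z_S\le1$. Completing $z$ with singletons gives a feasible solution with $\obj(z)=|E|-\val\cdot z$. The optimal clustering gives such a vector $z^*$, with value $\opt$.

Start with prices $q_v=0$, and fix a step size $\mu\le1$. In each of $\tau$ rounds, set
\[
z_S=\one\Big[\val(S)>\sum_{v\in S}q_v\Big],\qquad\text{and then}\qquad q_v\gets\max(0,\,q_v+\mu(\ell_v-1)).
\]
A price above $L$ cannot rise, so prices never exceed $2L$. Hence the average load of a node is at most $1+2L/(\mu\tau)$. In each round, the choice of $z$ gives $\val\cdot z\ge\val\cdot z^*+\sum_vq_v(\ell_v-1)$. Also $q_v^2$ grows by at most $2\mu q_v(\ell_v-1)+\mu^2L^2$, so the average of $q_v(\ell_v-1)$ over the rounds is at least $-\mu L^2/2$. Average the $\tau$ vectors and divide by $1+2L/(\mu\tau)$. The result is feasible and has
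\[
\obj(z)\le\opt+\mu L^2n/2+2L|E|/(\mu\tau).
\]
This is at most $\opt+\eta|E|/4$ for suitable constants $\mu$ and $\tau$. Each round is local.

Use the shared coin to choose a rounding as in Theorem~\ref{thm:gs}. Cluster rounding is local. For pivot rounding, give the nodes independent random ranks, and let each node draw in advance the set it would take as a pivot. This set lies within distance $2$. The outcome at $v$ is found by following sequences from $v$ with decreasing ranks, in which consecutive nodes are within distance $2$. Such a sequence with $r$ steps exists with probability at most $(D+1)^{2r}/r!$. If one exists, make $v$ a singleton. For a large constant $r$, this costs at most $\eta|E|/2$ in expectation. \qed

\section{MPC Algorithm}
We prove Theorem~\ref{thm:mpc}, using the base algorithm of Lemma~\ref{lem:base}. Sorting computes the degrees, the nodes $h(v)$, the random draws from neighborhoods, and the heavy nodes in $O(1)$ rounds. \textsc{Find-Cores} needs $|N(v)\cap N(x)|$ for $O_\eps(1)$ nodes $x$ per node $v$. We generate the pair $(u,x)$ for every $u\in N(v)$, and sort these pairs together with the edge list. This takes $O_\eps(n+m)$ memory.

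The graphs $H^+$ have constant degree, so Steps 2 and 3 of \textsc{Label-Band} only require collecting balls of constant size. Each of the $T$ rounds of Step 4 sums the weights by label and by neighborhood, again by sorting. All bands run in parallel. \qed

\section{LCA}
We prove Theorem~\ref{thm:lca} and the first part of Theorem~\ref{thm:transfer}. A \emph{scan} reads one adjacency list, using $O(\Delta)$ probes. With $O(k)$ scans we find the core of a node, if it has one. With $O(k^3)$ scans we find its fee and the core it would join. One scan gives its band and tells whether it is heavy. A heavy node gets $\bot$. A non-heavy node has at most $2\kappa$ sampled neighbors, so $O_\eps(1)$ scans list its neighbors in $H$.

We can therefore answer any probe to $H^+$ with $O_\eps(1)$ scans. Here we view $H^+$ as a graph on $V\times\{0,\dots,\kappa\}$ in which the unused nodes are isolated. This lets us simulate Lemma~\ref{lem:base}, or any base LCA whose number of probes depends only on $D$. Step 3 explores a component only until it exceeds $4\kappa$ nodes. So a value $y_0(u)$ costs $O_\eps(1)$ scans.

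A node $v$ can take label $a$ in round $t$ only if a neighbor of $v$ in $H$ has positive weight $w_{t-1}(\cdot,a)$. By induction, all nodes of $H$ with $w_t(\cdot,a)>0$ lie within distance $t+2$ of the node $a$ in $H$. Hence $y(v)$ is determined by the data within distance $O(T^2)$, in $H$, of the neighbors of $v$. These are $O_\eps(1)$ nodes, so a query makes $O_\eps(\Delta)$ probes. Theorem~\ref{thm:approx} gives the ratio. \qed

\paragraph{Precision.} Random numbers may be truncated to $O_\eps(\log n)$ bits, which changes the expected cost by at most $\eps$. This is harmless when $\opt\ge1$. When $\opt=0$, every clique becomes a core for all values of the random bits.

\section{Fully Dynamic Algorithm under Adaptive Adversary}
We prove Theorem~\ref{thm:dyn} and the second part of Theorem~\ref{thm:transfer}. Fix a base algorithm with ratio $\alpha$ and linear expected running time, such as that of Lemma~\ref{lem:base}. We store adjacency arrays, the current clustering, and the set $F$ of violated pairs, with hash tables for membership. The graph starts empty. An update toggles one pair in $F$, and from time to time we rebuild the clustering.

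\begin{lemma}[\textsc{Boost}]\label{lem:boost}
For every $\mu>0$, in expected time $O_\mu(|F|)$ we can pass to a clustering whose violated set $F'$ satisfies $|F'|\le|F|$ and $\E|F'|\le\alpha\opt+\mu|F|$.
\end{lemma}
\begin{proof}
Let $\xi(v)$ count the pairs of $F$ at $v$. For each current cluster $R$, let $K=\{v\in R:\xi(v)\le\delta|R|\}$. Use $(K,R)$ as a template if it is sound, and let nodes inspect all templates. Then $\Upsilon=\miss=0$ and $\Lambda\le\sum_v\xi(v)=2|F|$.

A node $v\in R\setminus K$ has $d(v)\le2\xi(v)/\delta$. A discarded cluster has $|R|^2\le\delta^{-3}\sum_{v\in R}\xi(v)$. So $\vol(W)=O(|F|/\delta^3)$. Lemma~\ref{lem:lift} gives the bound on $\E|F'|$ for small $\delta$ and large $s$.

Clusters untouched by $F$ are cores and need not be visited. Finding $W$, the fees, and the labeling takes time $O_\mu(|F|+\vol(W))$. Only pairs meeting $W$ change status. The new cluster of $v\in W$ has size $O_\mu(d(v))$, by Claim~\ref{cl:count}, tidiness, and the bound $|K\cup X_K|\le2|R|$. So $F'$ can be computed within the same time. We keep the old clustering if it is cheaper.
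\end{proof}

A bad outcome of \textsc{Boost} must not be kept for long. We therefore certify the quality of the clustering before deciding when to rebuild next.

\begin{lemma}[\textsc{Certify}]\label{lem:certify}
There is an absolute constant $c\in(0,1)$ such that in expected time $O(|F|)$ we can compute a number $X$ with $0\le X\le\opt$ always and $\E X\ge c\,\opt$.
\end{lemma}
\begin{proof}
Run \textsc{Find-Cores} with $\delta=1/100$, and use the cores and singletons as clusters. The cost is at most $\Lambda/\delta+\vol(W)$, so Lemma~\ref{lem:cores} shows that $\opt=O(\lambda)$.

A \emph{bad triangle} consists of edges $uv,uw$ and a non-edge $vw$. Give it weight
\[
\omega=1/\max\{d(u),\min(d(v),d(w))\}.
\]
It contributes $2/|N(u)\cup N(v)|+2/|N(u)\cup N(w)|\le4\omega$ to $\lambda$. So the total weight is at least $\lambda/4$. The triangles containing any one pair have total weight at most $2$.

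Each pair in $F$ independently proposes at most one bad triangle containing it, choosing each with probability $\omega/40$. This takes $O(1)$ time by rejection sampling. An edge draws a neighbor of a random endpoint, and a non-edge draws a neighbor of its endpoint of smaller degree. Let $X$ count the proposals that share no pair with another proposal.

Every clustering violates a pair in each bad triangle. Hence $X\le\opt$, and every bad triangle meets $F$. Given one proposal, the expected number of others sharing a pair with it is at most $3\cdot2\cdot3/40<1/2$. So $\E X\ge\lambda/320$.
\end{proof}

\paragraph{Rebuilding.} Let $\eps\le1$ and $\mu=\eps c/100$. A rebuild has three steps.
\begin{enumerate}
\item Run \textsc{Certify}. If $X<c|F|/16$, run \textsc{Boost} with accuracy $1/4$ and repeat this step.
\item Let $f=|F|$. Schedule the next rebuild for immediately after $\lfloor\mu f\rfloor+1$ further updates.
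\item Run \textsc{Boost} with accuracy $\mu$ and fresh random bits.
\end{enumerate}

\paragraph{Running time.} If $|F|\le8\opt$, Step 1 ends with probability at least $c/2$. Otherwise \textsc{Boost} at least halves $|F|$ in expectation. Counting $|F|$ as $0$ once the step ends, its expectation shrinks by a factor $1-c/2$ per iteration. So a rebuild takes expected time $O_\eps(1+|F|)$. It starts with $|F|\le f+\lfloor\mu f\rfloor+1$, where $f$ comes from the previous rebuild. This is $O_\eps(1)$ per update since then.

\paragraph{Approximation.} Let $\opt$ be the optimum at a rebuild. Step 1 guarantees $f\le16\opt/c$. At any time $i$ before the next rebuild, at most $\mu f$ updates have occurred. Whatever they are, $\cost_i\le|F'|+\mu f$ and $\opt_i\ge\opt-\mu f$. In particular $\cost_i=O(\opt_i)$.

Whether this rebuild is the last one up to time $i$ is decided before Step 3. Conditioned on the history up to Step 3,
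\[
\E[\cost_i-(\alpha+\eps)\opt_i]\le(2+\alpha+\eps)\mu f-\eps\,\opt\le0 .
\]
Averaging over histories proves Theorem~\ref{thm:dyn}(a).

\paragraph{Worst-case time.} We use two results of \cite{Cao26} on algorithms that receive a clustering with its violated set $F$ and run in time $O(|F|)$. First, one such algorithm is $1.847$-approximate except with probability $\exp(-\sqrt{|F|}/\log^3|F|)$. Second, suppose one such algorithm is $\alpha'$-approximate except with probability $\gamma'\le1/2$, and another is $O(1)$-approximate except with probability $\gamma'/|F|$. Then there is a dynamic algorithm with worst-case update time $O_\eps(1)$ that, against an adaptive adversary, is $(1+\eps)\alpha'$-approximate at any fixed update except with probability $O(\gamma')$.

For the $O(1)$-approximation, take the best of constantly many runs of their algorithm. For the $\alpha'$-approximation, follow this with constantly many runs of \textsc{Boost}, aborting a run that exceeds a large multiple of its expected time. \textsc{Boost} can recover the adjacency lists of $W$ from the clustering and $F$ within its time bound. Once $|F|\le2\opt$, Markov's inequality shows that each run reaches cost $(\alpha+3\mu)\opt$ with probability $\Omega(\mu)$. This proves Theorem~\ref{thm:dyn}(b). \qed

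\section{Lower Bounds}
\paragraph{Proof of Theorem~\ref{thm:lower}(a).}
Consider all ways to split $2\Delta+2$ nodes into two equal cliques, with all orders of the adjacency lists. These finitely many inputs have $\opt=0$, so some random tape is correct on all of them. Fix this tape and one input, and query nodes $u$ and $v$ from different cliques. If each query makes $q$ probes, the two queries involve at most $4q+2$ nodes.

Suppose $4q+2\le\Delta+1$. Then another input places all these nodes in one clique and agrees with every probe. On it, $u$ and $v$ still receive different answers, so the edge $uv$ is cut. This is a contradiction. \qed

\paragraph{Proof of Theorem~\ref{thm:lower}(b).}
Fix a large $d$. Let $\Gamma$ be a random $d$-regular multigraph on $N\to\infty$ vertices, drawn from either the general or the bipartite configuration model. Let $G$ be its line graph, with random node names and list orders. Then $n=Nd/2$ and $\Delta\le2d-2$. In the bipartite model, clustering the edges by their left endpoint shows that $\opt\le Nd^2/4$.

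The expected number of cycles of length at most $4$ in $\Gamma$ is $O_d(1)$. They change the quantities below by $o(N)$, and we ignore them. Given a clustering and an edge $e$ of $\Gamma$, let $s_e$ and $t_e$ count the other edges in the cluster of $e$ at its two endpoints. Define
\[
\Xi=N\binom d2-\sum_e\Big(\frac{s_e+t_e}2-s_et_e\Big).
\]
This counts the cut edges of $G$, plus the three-edge paths of $\Gamma$ inside one cluster. The end edges of each such path form a distinct violated non-edge of $G$. So $\Xi$ is at most the cost.

\emph{In the general model, $\Xi$ is large for every clustering.} If $s_e,t_e\ge1$, making $e$ a singleton increases $\Xi$ by at most $s_e+t_e-s_et_e\le1$. At a total loss of at most $n$, we may thus assume $\min(s_e,t_e)=0$ for all $e$. Orient each $e$ toward the endpoint where it has cluster mates, and arbitrarily if it has none. Let $df_a$ be the in-degree of vertex $a$, and let $\|f\|^2$ be the average of $f_a^2$. At most $Nd^2\|f\|^2/2$ edges of $G$ are uncut.

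Apply Azuma's inequality and a union bound over the $2^N$ vertex sets. With probability $1-o(1)$, every set of $xN$ vertices touches at most $\frac{Nd}2(1-(1-x)^2)+O(N\sqrt d)$ edges. We use this for the level sets of $f$. With $f^*$ the increasing rearrangement of $f$ on $[0,1]$,
\[
Nd\|f\|^2=\sum_ef_{\mathrm{head}(e)}\le\sum_{e=ab}\max(f_a,f_b)\le Nd\int_0^1xf^*(x)\,dx+O(N\sqrt d).
\]
The integral is at most $\|f\|/\sqrt3$. Hence $\|f\|^2\le1/3+O(d^{-1/2})$, and
\[
\Xi\ge\big(1/3-O(d^{-1/2})\big)Nd^2 .
\]

\emph{An LCA has the same $\E\,\Xi$ in both models, up to $o(N)$.} Let $(e',e,e'')$ be a uniformly random three-edge path of $\Gamma$. Then $\Xi/(N\binom d2)$ is the expectation of
\[
\one[e,e'\text{ are separated}]+(d-1)\,\one[e',e,e''\text{ share a cluster}].
\]
This bounded quantity is determined by three queries, which make $o(\sqrt n)$ probes. Expose $\Gamma$ only as it is probed. In either model, with probability $1-o(1)$, every newly exposed edge leads to a new vertex, and every probe to an unseen name starts a new component. Both transcripts are therefore within total variation distance $o(1)$ of the same process on a forest.

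So in the bipartite model the expected cost is at least $(1/3-O(d^{-1/2}))Nd^2$, while $\opt\le Nd^2/4$. The ratio is at least $4/3-O(d^{-1/2})$. \qed

\end{document}
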